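\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\p}{\boldsymbol}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\cb}{\boldsymbol{c}}
\newcommand{\mrk}{\mathrm{minrk}_q}
\newcommand{\bo}{\beta_{\sf opt}}
\newcommand{\boq}{\beta_{{\sf opt},q}}
\newcommand{\ravg}{r_{\rm avg}}

\title{Locally Decodable Index Codes Beyond Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The locality of an index code is the largest number of codeword symbols that a receiver queries per demanded message symbol. Natarajan, Krishnan, Lalitha and Dau found the optimal trade-off between locality and broadcast rate among linear codes for directed cycles, among all codes for the directed $3$-cycle, and among scalar linear codes for problems with $N$ receivers and minrank $N-1$. We study the whole minrank $N-1$ class with no restriction on the code. We determine the exact trade-off for directed cycles of every length. For every graph of minrank $N-1$, we determine the exact trade-off for average locality, and we determine the least excess of the overall locality above $1$ to within a factor of three. We then show that an exact answer for overall locality would solve index coding in general: approximating the broadcast rate of an arbitrary graph reduces to it in polynomial time. As a consequence, there is a graph of minrank $N-1$ for which non-linear codes achieve a better trade-off than vector linear codes over every finite field. Finally, we find the optimal localities of scalar linear codes when the minrank is $N-2$.
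\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{broadcast} transmitter can save channel uses by coding across messages that some of its receivers already hold. This is the subject of index coding~\cite{BK,BBJK}. The saving has a price, since a receiver may have to listen to many more symbols than it demands. A \emph{locally decodable} index code limits this price by letting each receiver query only a part of the codeword.

Such codes were introduced by Haviv and Langberg~\cite{HL}, and were studied in connection with privacy in~\cite{KSCF}. Natarajan, Krishnan, Lalitha and Dau~\cite{NKLD} formulated the trade-off between the broadcast rate $\beta$ and the locality $r$, and solved it at $r=1$ for all single unicast problems; see also~\cite{JN}. Their exact results for $r>1$ concern side information graphs with $N$ vertices and minrank $N-1$. They cover all codes for the directed $3$-cycle, vector linear codes for longer cycles, and scalar linear codes for the rest of the class~\cite[Theorems~4--6]{NKLD}. In each case, time sharing between cycle codes and uncoded transmission is optimal. Non-linear codes for cycles of length $N>3$, and graphs of minrank $N-2$, were left as directions for further work~\cite[Section~VIII]{NKLD}.

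These results suggest that the trade-off of every graph of minrank $N-1$ has a simple form and is attained by linear codes. We prove that this is true for average locality, that it is true up to a constant factor for overall locality, and that the exact statement for overall locality is false.

\subsection*{Contributions}

Table~\ref{tab:summary} lists the main results, which appear in boxes in the text. Section~\ref{sec:model} describes the model. In Section~\ref{sec:bounds} we prove a converse for arbitrary graphs and arbitrary codes in terms of disjoint feedback vertex sets. It yields the trade-off of all directed cycles, which extends \cite[Theorems~4 and~5]{NKLD}, as well as our formulas for minrank $N-1$. In Section~\ref{sec:universal} we embed an arbitrary index coding problem in the trade-off of a graph of minrank $N-1$, and deduce that linear codes are insufficient. Section~\ref{sec:scalar} treats scalar linear codes for minrank $N-2$, and Section~\ref{sec:discussion} lists the questions that remain.

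\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textsc{Result} & \textsc{Problems} & \textsc{Codes} & \textsc{Statement}\\ \hline
Converse from feedback vertex sets & All & All & Theorem~\ref{thm:converse}\\
Exact trade-off & Directed cycles, and others & All & Corollary~\ref{cor:cycles}\\
Exact for $\ravg$, within a factor $3$ for $r-1$ & Minrank $N-1$ & All & Theorem~\ref{thm:N1}\\
Reduction from general index coding & Minrank $N-1$ & All & Theorem~\ref{thm:universal}\\
Insufficiency of linear codes & Minrank $N-1$ & All & Corollary~\ref{cor:nonlinear}\\
Optimal $r$ and $\ravg$ at rate $N-2$ & Minrank $N-2$ & Scalar linear & Theorem~\ref{thm:N2}\\ \hline
\end{tabular}
\caption{Main results.}
\label{tab:summary}
\end{table}

\emph{Notation:} We write $[N]=\{1,\dots,N\}$. The subgraph of $G$ induced by $S$ is $G_S$, and we call $S$ acyclic if $G_S$ is. Paths, cycles and distances are directed. A \emph{feedback vertex set} is a set of vertices that meets every cycle, and $\tau(G)$ is the least size of such a set.

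\section{System Model \& Preliminaries}\label{sec:model}

We use the model of~\cite{NKLD}. Messages $\xb_1,\dots,\xb_N\in\Ac^M$ over a finite alphabet are encoded, by an arbitrary function, into $\cb\in\Ac^\ell$. Receiver $i$ knows $\xb_{K_i}$, where $i\notin K_i$. It queries the symbols $\cb_{R_i}$ for a fixed set $R_i\subseteq[\ell]$, and must recover $\xb_i$ without error. The side information graph $G$ has an edge $(i,j)$ whenever $j\in K_i$. We give $\Ac$ an abelian group structure.

For $U\subseteq[\ell]$ put $\|U\|=|U|/M$. The rate is $\beta=\ell/M$ and the locality of receiver $i$ is $r_i=\|R_i\|$. The overall locality is $r=\max_i r_i$ and the average locality is $\ravg=\sum_i r_i/N$. For a set $S$ of receivers let
\[
R_S=\bigcup_{i\in S}R_i,\qquad e(S)=\sum_{i\in S}(r_i-1).
\]
The infimum of the rates of valid codes, over all $M$, is denoted by $\beta_G^*(r)$ when the overall locality is at most $r$, and by $\bar\beta_G^*(r)$ when the average locality is at most $r$. It is $\beta_G^*(\p r)$ when the receiver localities are bounded by the entries of a vector $\p r$, and $\bo(G)$ when there is no constraint. The value $\bo(G)$ does not depend on $\Ac$~\cite[Appendix~I]{NKLD}. A further subscript $q$ restricts the infimum to vector linear codes over $\F_q$. The least length of a scalar ($M=1$) linear code is $\mrk(G)$.

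In converse proofs the messages are independent and uniform. Logarithms are to the base $|\Ac|^M$, so that $H(\xb_i)=1$ and $H(\cb_U)\le\|U\|$. Part~(i) of the next lemma is the acyclic subgraph bound of~\cite{BBJK}, and part~(iii) is used in~\cite[Section~V]{NKLD}.

\begin{lemma}\label{lem:basic}
Every valid code has the following properties.
\begin{enumerate}
\item[(i)] If $S$ is acyclic, then $\xb_S$ is a function of $\cb_{R_S}$ and the messages indexed by $\bigcup_{i\in S}K_i\setminus S$. Hence $\|R_S\|\ge|S|$, and $\beta\ge N-\tau(G)$.
\item[(ii)] If $S,S'$ are disjoint and $S\cup S'$ is acyclic, then $\|R_S\cap R_{S'}\|\le e(S\cup S')$.
\item[(iii)] $H(\cb_{R_i}|\xb_i,\xb_{K_i})\le r_i-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), run the decoders in $S$ in reverse topological order. For (ii), apply (i) to the last term of $\|R_S\cap R_{S'}\|=\|R_S\|+\|R_{S'}\|-\|R_{S\cup S'}\|$. For (iii), note that $r_i\ge H(\cb_{R_i}|\xb_{K_i})=1+H(\cb_{R_i}|\xb_i,\xb_{K_i})$.
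\end{proof}

Ong~\cite{Ong} proved that if $\tau(G)\le2$, then $G$ has a scalar linear code of length $N-\tau(G)$ over the integers modulo any $m\ge2$. Taking $m$ to be the characteristic of $\F_q$ gives
\begin{equation}\label{eq:ong}
\mrk(G)=N-\tau(G)\quad\text{whenever }\tau(G)\le 2 .
\end{equation}
A graph with $\tau\ge2$ has an induced subgraph with $\tau=2$, and so has minrank at most $N-2$. Therefore $\mrk(G)=N-1$ if and only if $\tau(G)=1$, and this condition does not depend on $q$.

\section{Locality-Rate Trade-off when Minrank is $N-1$}\label{sec:bounds}

We first prove a converse for arbitrary graphs, and then compare it with a simple family of linear codes.

\subsection{A Converse for Arbitrary Codes}

\begin{tcolorbox}[colback=white]
\begin{theorem}\label{thm:converse}
Let $F_1,\dots,F_g$, $g\ge3$, be pairwise disjoint feedback vertex sets of $G$, and let $g_i=g+\mathrm{dist}(F_1\cup\dots\cup F_g,\,i)$. Every valid index code for $G$ satisfies
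\[
N-\beta\le\sum_{i\in[N]}\frac{r_i-1}{g_i-2},
\]
where terms with $g_i=\infty$ are zero.
\end{theorem}
\end{tcolorbox}

The proof extends the count of symbols queried only once in~\cite[Lemma~6]{NKLD}. We count queries by groups of receivers, and give the symbols entropic weights.

For $g\le t\le\infty$ let $V_t=\{i:g_i\le t\}$, so that $V_\infty=[N]$, and let $\Lambda_t=V_{t+1}\setminus V_t$. The side information of the receivers in $V_t$ lies within $V_{t+1}$. Number the codeword symbols so that every $R_{V_t}$ is an initial segment of $[\ell]$. Define
\[
\omega_t(U)=\sum_{k\in U}\Big(\frac1M-H(c_k|c_1,\dots,c_{k-1},\xb_{V_{t+1}})\Big),
\qquad \sigma_t=|V_t|-\omega_t(R_{V_t}).
\]
Each summand lies in $[0,1/M]$.

\begin{lemma}\label{lem:weights}
Let $g\le u\le\infty$.
\begin{enumerate}
\item[(i)] If $S\subseteq V_u$ is acyclic, then $\omega_u(R_S)\ge|S|$.
\item[(ii)] If $g\le t<u$, then $\omega_u(R_{V_u\setminus\Lambda_t})\ge|V_u\setminus\Lambda_t|-\sigma_t$.
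\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=\xb_{V_{u+1}}$. By the chain rule and Lemma~\ref{lem:basic}(i),
\[
\omega_u(R_S)\ge\|R_S\|-H(\cb_{R_S}|X)\ge I(\cb_{R_S};X)\ge I(\cb_{R_S};\xb_S|\xb_{V_{u+1}\setminus S})=|S|.
\]
For (ii), put $X'=\xb_{V_{t+1}}$, $T=V_u\setminus V_{t+1}$, $R=R_{V_t}$ and $U=R_T\setminus R$. Since $R$ is an initial segment,
\begin{align*}
\omega_u(R)-\omega_t(R)&=H(\cb_R|X')-H(\cb_R|X),\\
\omega_u(U)&\ge\|U\|-H(\cb_U|\cb_R,X)\ge H(\cb_U|\cb_R,X')-H(\cb_U|\cb_R,X).
\end{align*}
The set $T$ avoids $F_1$, so it is acyclic. Adding the two lines gives
\[
\omega_u(R\cup U)-\omega_t(R)\ge I(\cb_{R\cup U};X|X')\ge I(\cb_{R\cup U};\xb_T|\xb_{V_{u+1}\setminus T})=|T|.
\]
This is (ii), because $V_u\setminus\Lambda_t=V_t\cup T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For finite $u$, the $u$ sets $F_1,\dots,F_g,\Lambda_g,\dots,\Lambda_{u-1}$ partition $V_u$. With $\Lambda$ ranging over these parts,
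\[
\sum_\Lambda\omega_u(R_\Lambda)+(u-2)\,\omega_u(R_{V_u})\ge\sum_\Lambda\omega_u(R_{V_u\setminus\Lambda}).
\]
Indeed, a symbol queried from exactly one part is counted $u-1$ times on each side. A symbol queried from several parts is counted at least $u$ times on the left and $u$ times on the right.

The left side is at most $|V_u|+e(V_u)+(u-2)(|V_u|-\sigma_u)$. By Lemma~\ref{lem:weights}, the right side is at least $(u-1)|V_u|-\sum_{t=g}^{u-1}\sigma_t$. Thus
\[
(u-2)\sigma_u\le e(V_u)+\sum_{t=g}^{u-1}\sigma_t .
\]
The numbers $b_u=\sum_{i\in V_u}(r_i-1)/(g_i-2)$ satisfy this recursion with equality, since $(u-2)-(u-g_i)=g_i-2$. By induction, $\sigma_u\le b_u$ for all finite $u$. Finally, take a finite $t$ larger than every finite $g_i$, so that $\Lambda_t$ is empty. Lemma~\ref{lem:weights}(ii) with $u=\infty$ gives $\beta\ge N-\sigma_t\ge N-b_t$.
\end{proof}

\subsection{Exact and Approximate Trade-offs}

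Let $\mrk(G)=N-1$, and let $g$ be the length of a shortest cycle. If $g=2$, then the optimal rate $N-1$ is achievable at $r=1$~\cite{NKLD}, so we assume $g\ge3$. Call a set $S$ \emph{closed} if each of its vertices has an in-neighbor in $S$. Let $h_i$ be the least size of a closed set containing $i$, or $\infty$ if there is none. A non-empty closed set contains a cycle, so $h_i\ge g$.

\begin{tcolorbox}[colback=white]
\begin{theorem}\label{thm:N1}
Let $G$ have minrank $N-1$ and shortest cycle length $g\ge3$.
\begin{enumerate}
\item[(i)] For all $r\ge1$, $\displaystyle\bar\beta_G^*(r)=\max\Big\{\frac{N(g-1-r)}{g-2},\,N-1\Big\}$.
\item[(ii)] For $r_1,\dots,r_N\ge1$ put $\sigma(\p r)=\sum_i(r_i-1)/(h_i-2)$. With $\lambda=2+1/(g-2)\le3$,
\[
N-\min\{1,\lambda\sigma(\p r)\}\le\beta_G^*(\p r)\le N-\min\{1,\sigma(\p r)\}.
\]
\item[(iii)] If every vertex that lies on a cycle lies on one of length $g$, then the upper bound in (ii) is an equality.
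\end{enumerate}
All the upper bounds also hold for linear codes over any $\F_q$.
\end{theorem}
\end{tcolorbox}

\begin{proof}
\emph{Achievability:} Let $S\ni i$ be closed and of size $h_i$. Choose an in-neighbor $\pi(j)\in S$ for each $j\in S$, and set
\[
y_j=x_j-\sum_{j'\in S:\,\pi(j')=j}x_{j'} .
\]
Receiver $j$ can recover $x_j$ from $y_j$, and $\sum_{j\in S}y_j=0$. Send $y_j$ for $j\in S\setminus\{i\}$, and send the messages outside $S$ uncoded. The rate is $N-1$, receiver $i$ has locality $h_i-1$, and all others have locality $1$.

Use this code for a fraction $\theta_i\le(r_i-1)/(h_i-2)$ of the time, where the $\theta_i$ are rational and sum to at most $1$. Send the messages uncoded for the remaining time. The rate is $N-\sum_i\theta_i$, which proves the upper bound in (ii). For (i), assign the whole excess $N(r-1)$ to one vertex of a shortest cycle.

\emph{Converse:} We have $\beta\ge N-1$. Let $s$ be a vertex common to all cycles. For $t\in[g]$, let $F_t$ consist of the vertices that lie on some cycle and are at distance $t-1$ from $s$. Along a cycle, the distance from $s$ starts at $0$, rises by at most one per step, and reaches at least $g-1$. Hence every $F_t$ is a feedback vertex set, and Theorem~\ref{thm:converse} applies. Since $g_i\ge g$, part (i) follows.

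If $g_i$ is finite, there is a path from $s$ to $i$ with at most $g_i-1$ edges. Its union with a shortest cycle is closed. So $h_i-2\le(g_i-2)+(g-1)\le\lambda(g_i-2)$, which proves (ii). Under the hypothesis of (iii), take instead a shortest path from $\bigcup_tF_t$ to $i$, together with a cycle of length $g$ through its first vertex. This gives $h_i\le g_i$.
\end{proof}

\begin{corollary}\label{cor:cycles}
Suppose that the vertices of a graph $G$ can be partitioned into $g\ge3$ feedback vertex sets, and also into cycles of length $g$. Then, among all codes,
\[
\beta_G^*(r)=\max\Big\{\frac{N(g-1-r)}{g-2},\,N-\frac Ng\Big\},\qquad r\ge1.
\]
This holds for the directed $N$-cycle with $g=N$. More generally, it holds when $N=gd$ and $K_i=\{i+1,\dots,i+d\}$ modulo $N$.
\end{corollary}
\begin{proof}
The converse follows from Theorem~\ref{thm:converse} and $\tau(G)\le N/g$. For achievability, apply Theorem~\ref{thm:N1} to each of the $N/g$ cycles. In the last example, any $d$ consecutive vertices form a feedback vertex set, and each residue class modulo $d$ is a cycle.
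\end{proof}

\begin{example}
Let $K_1=\{2,4\}$, $K_2=\{3\}$, $K_3=\{1\}$ and $K_4=\emptyset$. The codeword $(x_1-x_2-x_4,\;x_2-x_3,\;x_3-x_1)$ has receiver localities $(1,1,1,3)$. Thus a receiver that lies on no cycle can make all the extra queries. By Theorem~\ref{thm:N1}(iii), the least overall locality at rate $N-1$ is $9/7$, compared with $4/3$ for the $3$-cycle alone.
\end{example}

\section{Embedding Arbitrary Problems in Minrank $N-1$}\label{sec:universal}

In this section we show that the exact trade-off for minrank $N-1$ contains the general index coding problem. We state the result and its consequence for linear codes, describe the graph, and then prove the achievability and converse parts.

\begin{tcolorbox}[colback=white]
\begin{theorem}\label{thm:universal}
Let $G_0$ be any side information graph on $n$ vertices, and let $k\in[1,n]$ and $\epsilon\in(0,1)$ be rational. In time polynomial in the input size and $1/\epsilon$, one can construct a graph $G$ with $N$ vertices and minrank $N-1$, and a rational $r>1$, such that
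\begin{align*}
\bo(G_0)<k&\ \Longrightarrow\ \beta_G^*(r)=N-1,\\
\bo(G_0)>k+\epsilon&\ \Longrightarrow\ \beta_G^*(r)\ge N-1+1/N .
\end{align*}
For the same $G$ and $r$, and every $q$, both implications also hold with $\boq$ and $\beta_{G,q}^*$.
\end{theorem}
\end{tcolorbox}

\begin{corollary}\label{cor:nonlinear}
There are a graph $G$ of minrank $N-1$ and a locality $r$ such that $\beta_G^*(r)=N-1$, while $\beta_{G,q}^*(r)\ge N-1+1/N$ for every finite field $\F_q$.
\end{corollary}
\begin{proof}
We combine two characteristics, following Lubetzky and Stav~\cite{LS}. For an undirected graph, $\boq$ is the fractional Haemers bound. That is, it is the infimum of $\mathrm{rank}(\p A)/M$ over matrices $\p A$ of $M\times M$ blocks, with identity blocks on the diagonal and zero blocks at non-edges. It is therefore additive over disjoint unions.

Bukh and Cox~\cite[Theorem~19]{BC} show that for each prime $p$ there is a graph $J_p$ with $\boq(J_p)>2\beta_{{\sf opt},p}(J_p)$ whenever $\F_q$ has characteristic other than $p$. In characteristic $p$ we have $\boq(J_p)\ge\beta_{{\sf opt},p}(J_p)$, since an $\F_q$-linear code is $\F_p$-linear. Let $G_0$ be the disjoint union of $J_2$ and $J_3$, and let $b=\beta_{{\sf opt},2}(J_2)+\beta_{{\sf opt},3}(J_3)$. Coding the two components separately gives $\bo(G_0)\le b$. Both summands of $b$ are at least $1$, so $\boq(G_0)\ge b+1$ for all $q$. Apply Theorem~\ref{thm:universal} with $b<k<b+1/2$ and $\epsilon=1/2$.
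\end{proof}

\subsection{The Graph $G$}

The construction surrounds the problem $G_0$ with one butterfly per message. Kamath, Anantharam, Tse and Wang~\cite{KATW} use this idea to reduce multiple-unicast network coding to two-unicast. Our model has no link capacities, so the main task is to enforce them through a single locality bound.

Let $K_j^0$ be the side information sets of $G_0$. For an integer $w\ge2n$, to be chosen later, put
\[
L=w^2,\qquad Q=16nL^2,\qquad \eta=\frac1{2nQ},\qquad r=1+\eta .
\]
The graph $G$ has the following vertices:
\begin{itemize}
\item a vertex $s$;
\item paths $A_1,\dots,A_n$, $B_1,\dots,B_n$ and $P$ with $L$ vertices each, and a path $E$ with $w$ vertices;
\item sets $D_1,\dots,D_n$ of size $nQ$, sets $T_1,\dots,T_n$ of size $(3L+1)Q$, and a set $T_0$ of size $\lceil kw\rceil Q$.
\end{itemize}
Each path vertex other than the last knows only the message of its successor. We call the first vertex of a path its \emph{head}. The remaining side information is as follows.
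\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{Receiver} & \textsc{Knows the messages of}\\ \hline
$s$ & the heads of $A_1,\dots,A_n$ and $P$\\
last vertex of $A_j$ & $D_j\cup T_j$\\
each vertex of $D_j$ & the head of $E$, and the heads of $B_i$ for $i\in K_j^0$\\
last vertex of $E$ & $T_0$ and the heads of $B_1,\dots,B_n$\\
last vertex of $B_j$ & $s$ and $T_j$\\
last vertex of $P$ & $s$ and the heads of $B_1,\dots,B_n$\\
each vertex of $T_0,\dots,T_n$ & no vertex\\ \hline
\end{tabular}
\end{center}
Every cycle passes through $s$, so $\tau(G)=1$. Moreover, every cycle contains either all of $P$, or all of some $A_j$ and all of some $B_i$. The number of vertices is $N=O(n^2w^6)$.

\subsection{Proof of Theorem~\ref{thm:universal}: Achievability Part}

Let $\varphi$ be an encoder for $G_0$ with message length $m$ and code length $\ell_0\le km$. Take $M=2nm$, and split each message into $2n$ blocks of length $m$. Choose one representative from each of $D_1,\dots,D_n,T_0,\dots,T_n$. The following parts of the messages are \emph{active}:
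\begin{itemize}
\item all of $\xb_s=(\p y_1,\dots,\p y_n,\p y'_1,\dots,\p y'_n)$;
\item one block at each vertex of $A_j$ and $B_j$, $n$ blocks at each vertex of $P$, and $\ell_0$ symbols at each vertex of $E$; at the heads these are called $\p a_j$, $\p b_j$, $(\p p_1,\dots,\p p_n)$ and $\p f$;
\item for $j\in[n]$, a block $\p d_j$ of the representative of $D_j$ and two blocks $\p t_j,\p t'_j$ of the representative of $T_j$;
\item $\ell_0$ symbols $\p t_0$ of the representative of $T_0$.
\end{itemize}
Everything else is sent uncoded. For each path vertex other than the last, send its active part minus that of its successor. For the last vertex, send its active part minus the function of its side information that makes the transmissions along the path sum to
\begin{align*}
A_j&:\ \p a_j-\p d_j-\p t_j, & P\text{ (block $j$)}&:\ \p p_j-\p y'_j+\p y_j-\p b_j,\\
B_j&:\ \p b_j-\p y_j-\p t'_j, & E&:\ \p f-\varphi(\p b_1,\dots,\p b_n)-\p t_0 .
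\end{align*}
Also send $\p y_j-\p a_j$, $\p y'_j-\p p_j$ and $\p d_j-\p b_j$ for each $j\in[n]$, and send $\p z=\p f-\varphi(\p b_1,\dots,\p b_n)$. The vector $\p z$ takes the place of $\p t_0$, and no transmission is spent on $\p t_j,\p t'_j$. Hence the code length is $NM-2nm=(N-1)M$.

The path vertices and $s$ decode with $M$ queries each. The representative of $D_j$ obtains $\varphi(\p b_1,\dots,\p b_n)$ from $\p z$, finds $\p b_j$ using the decoder for $G_0$, and then finds $\p d_j$. It makes $\ell_0\le nm$ queries in excess of $M$. The representative of $T_0$ compares $\p z$ with the sum along $E$, at an excess of $w\ell_0\le kwm$.

The representative of $T_j$ adds $\p y'_j-\p p_j$ to block $j$ of the sum along $P$, and obtains $\p y_j-\p b_j$. The sum along $B_j$ then reveals $\p t'_j$. Adding $\p y_j-\p a_j$ and $\p d_j-\p b_j$ to the sum along $A_j$ gives $\p y_j-\p b_j-\p t_j$, which reveals $\p t_j$. This receiver queries $3L+3$ blocks to decode two, an excess of $(3L+1)m$.

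Now time share equally over all choices of representatives. Each receiver makes at most $m/Q=\eta M$ excess queries per round on average. The resulting code has rate $N-1$ and locality at most $r$, and it is linear if $\varphi$ is.

\subsection{Proof of Theorem~\ref{thm:universal}: Converse Part}

Fix a valid code for $G$ with locality at most $1+\eta$ and rate $\beta\le N-1+1/L$. We will show that
\begin{equation}\label{eq:goal}
\bo(G_0)\le k+O(n^3/w),
\end{equation}
and that $\boq(G_0)$ obeys the same bound if the code is linear over $\F_q$. All implied constants are absolute. Since $L\le N$, the theorem follows on taking $w=\lceil Cn^3/\epsilon\rceil$ for a large constant $C$.

The \emph{size} of a tuple of message and codeword symbols is its number of symbols divided by $M$. The next lemma turns entropy estimates into a zero-error code for $G_0$.

\begin{lemma}\label{lem:extract}
Let $S_1,\dots,S_n,Y$ be jointly distributed tuples of symbols of $\Ac$, and let $S=(S_1,\dots,S_n)$. Put
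\[
\kappa=\mathrm{size}(S)-H(S|Y),\qquad \rho_j=\mathrm{size}(S_j)-H(S_j|Y,S_{K_j^0}).
\]
Then $\bo(G_0)\min_j\rho_j\le\kappa$. If the tuples are linear functions of a uniform vector over $\F_q$, then $\boq(G_0)\min_j\rho_j\le\kappa$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsubsection{Counting shared queries}
Let $\Pc$ be the set of path vertices, so that $|\Pc|\le4nL$. For $u\in\Pc$, partition $R_u$ according to which \emph{other} receivers query a symbol:
\begin{itemize}
\item $\Pi_u$, if there are none;
\item $\Gamma_{u,j}$ for $j\in[n]$, if they form a non-empty subset of $T_j$;
\item $X_u$, if one of them lies outside $T_1\cup\dots\cup T_n$;
\item $X'_u$ otherwise, in which case they meet at least two of $T_1,\dots,T_n$.
\end{itemize}
Put $\Gamma_u=\bigcup_j\Gamma_{u,j}$, $d_u=\|R_u\setminus\Pi_u\|$ and $\mu_{u,j}=\|(R_u\setminus X_u)\cap R_{T_j}\|$. Note that $1-\|\Pi_u\|\le d_u$.

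Let $I_u\subseteq X_u$ consist of the symbols queried by another vertex of $\Pc\cup\{s\}$. Since $G$ has no $2$-cycles, Lemma~\ref{lem:basic}(ii) gives $\|I_u\|\le2\eta|\Pc|\le1/(4nL)$. The sets $R_u\setminus I_u$ are pairwise disjoint. Apply Lemma~\ref{lem:basic}(ii) to $\Pc$ and $T_0\cup D_1\cup\dots\cup D_n$, and then to $\Pc$ and $T_j$. This gives
\begin{equation}\label{eq:budgets}
\sum_{u\in\Pc}\|X_u\|\le\frac{kw}{2n}+O(n),\qquad \sum_{u\in\Pc}\mu_{u,j}\le\frac{3L+2}{2n}.
\end{equation}
Since $d_u+\|X'_u\|\le\|X_u\|+\sum_j\mu_{u,j}$, it follows that
\begin{equation}\label{eq:total}
\sum_{u\in\Pc}\big(d_u+\|X'_u\|\big)\le\frac{3L}2+\frac{kw}{2n}+O(n).
\end{equation}

\subsubsection{The long paths use almost all the shared queries}
Fix a position in $[L]$. Let $a_j,b_j,p$ be the vertices of $A_j,B_j,P$ at this position, and let $F$ be the set of these $2n+1$ vertices. A subscript $a$ or $b$ denotes a union, sum or tuple over $j\in[n]$. For instance, $\Pi_a=\bigcup_j\Pi_{a_j}$ and $d_a=\sum_jd_{a_j}$.

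The set $\{a_1,\dots,a_n,p\}$ is a feedback vertex set, and no receiver outside it queries $\Pi_a\cup\Pi_p$. By Lemma~\ref{lem:basic}(i), $\beta-\|\Pi_a\|-\|\Pi_p\|\ge N-n-1$, and so $\beta+d_a+d_p\ge N$. In the same way, $\beta+d_b+d_p\ge N$. For the third pair we use the following fact.
\begin{quote}
$(\ast)$ The messages $\xb_F$ and the symbols queried by $(\Pc\cup\{s\})\setminus F$ determine $\xb_s$ and $\xb_{K_p}$. Hence, by Lemma~\ref{lem:basic}(iii), the conditional entropy of $\cb_{R_p}$ given them is at most $\eta$.
\end{quote}
To see this, decode backwards from $F$ to the heads of the long paths. Then decode $\xb_s$, and then decode backwards from the end of $P$.

Let $\xb$ be the tuple of all messages. It is determined by $\xb_F$ and the symbols outside $\Pi_a\cup\Pi_b$. By $(\ast)$, omitting the symbols in $R_p\setminus I_p$ from these data loses entropy at most $\eta$. Therefore
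\[
N-\eta\le2n+1+\beta-\|\Pi_a\|-\|\Pi_b\|-\|R_p\setminus I_p\|\le\beta+d_a+d_b+\|I_p\|.
\]
Thus any two of $d_a,d_b,d_p$ sum to at least $1-2/L$, and all three sum to at least $3/2-3/L$. Summing over the positions and subtracting from \eqref{eq:total}, we find a vertex $v$ of $E$ with
\begin{equation}\label{eq:v}
d_v\le\frac k{2n}+O(n/w).
\end{equation}
Define the slack of a position as
\[
\delta=\Big(d_a+d_b+d_p-\frac32+\frac4L\Big)+\sum_{u\in F}\big(\|X_u\|+\|X'_u\|\big)\ \ge\ \frac1L\ \ge\ \eta .
\]
Let $\langle\cdot\rangle$ denote the average over the $L$ positions. By \eqref{eq:budgets} and \eqref{eq:total} the slacks sum to $O(w)$, so $\langle\delta\rangle=O(1/w)$. At each position, $d_a,d_b,d_p$ all lie in $[1/2-3\delta,\,1/2+\delta]$, and $\|\Gamma_u\|\ge d_u-\delta$ for $u\in F$.

\subsubsection{Three nearly uniform tuples}
At a fixed position, put
\[
W_j=\Gamma_{p,j},\qquad Z=[\ell]\setminus(\Pi_a\cup\Pi_b\cup\Pi_p\cup\Gamma_p).
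\]
Outside $Z$, the receivers in $T_j$ query only $W_j$, receiver $a_j$ queries only $\Pi_{a_j}$, and receiver $b_j$ queries only $\Pi_{b_j}$. Apart from these and $p$, every receiver queries only symbols in $Z$. Consider
\[
\Tc_a=(\cb_Z,\cb_{\Gamma_p},\cb_{\Pi_a},\xb_b,\xb_p),\qquad
\Tc_b=(\cb_Z,\cb_{\Gamma_p},\cb_{\Pi_b},\xb_a,\xb_p),\qquad
\Tc_0=(\cb_Z,\xb_F).
\]
Each of $\Tc_a,\Tc_b$ determines $\xb$ by Lemma~\ref{lem:basic}(i), and $H(\xb|\Tc_0)\le\eta$ by $(\ast)$. The three sizes are at most $\beta+d_b+d_p$, $\beta+d_a+d_p$ and $\beta+d_a+d_b+\delta$, respectively. So each tuple has entropy at least $N-\delta$ and size at most $N+4\delta$. Consequently, whenever one of them is split into two parts $(\Theta,\Theta')$,
\begin{equation}\label{eq:uniform}
H(\Theta|\Theta')\ge\mathrm{size}(\Theta)-5\delta,\qquad\text{and hence}\qquad I(\Theta;\Theta')\le5\delta .
\end{equation}

Let $S'_j=(\cb_{W_j},\cb_{\Pi_{a_j}})$, and let $O'_j$ be the rest of $\Tc_a$. From $O'_j$ we can decode, in turn, the heads of $B_1,\dots,B_n$, the set $T_0$, the path $E$ and all the sets $D_i$. For $i\ne j$ we can then decode $T_i$ and the path $A_i$. Thus $(O'_j,\xb_{a_j})$ determines $\Tc_0$, and
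\begin{equation}\label{eq:key}
H(S'_j|O'_j,\xb_{a_j})\le\eta .
\end{equation}

\begin{lemma}\label{lem:balance}
For each $j\in[n]$, $\langle\|W_j\|\rangle\ge1/(2n)-O(n/w)$.
\end{lemma}
\begin{proof}
By \eqref{eq:uniform} and \eqref{eq:key}, $\|W_j\|+\|\Pi_{a_j}\|-5\delta\le1+\eta$. Hence $\|W_j\|\le d_{a_j}+6\delta$. Similarly, delete $(\cb_{W_j},\cb_{\Pi_{b_j}})$ from $\Tc_b$. The rest determines $\xb_s$, and then $\xb_{T_i}$ and $\xb_{b_i}$ for $i\ne j$. Together with $\xb_{b_j}$ it determines $\Tc_0$, and we obtain $\|W_j\|\le d_{b_j}+6\delta$.

Next, let $U_j=\bigcup_{i\ne j}(\Gamma_{a_j,i}\cup\Gamma_{b_j,i})\subseteq Z$, and delete $\cb_{U_j}$ from $\Tc_0$. These symbols are queried only by $a_j$, $b_j$ and the sets $T_i$, $i\in[n]\setminus\{j\}$. So the rest of $\Tc_0$ still determines $\xb_s$ and $\xb_{D_j}$, and by $(\ast)$ it leaves entropy at most $\eta$ in $\cb_{R_p}$. Once $\cb_{R_p}$ is given, we can decode $T_j$, and hence the side information of $a_j$ and $b_j$. By Lemma~\ref{lem:basic}(iii), the conditional entropy of $\cb_{U_j}$ given the rest of $\Tc_0$ is at most $3\eta$. Now \eqref{eq:uniform} gives $\|U_j\|\le8\delta$. Therefore
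\[
\sum_{u\in F}\mu_{u,j}\ge\|\Gamma_{a_j}\|+\|\Gamma_{b_j}\|-\|U_j\|+\|W_j\|\ge3\|W_j\|-O(\delta).
\]
Averaging and using \eqref{eq:budgets}, we get $\langle\|W_j\|\rangle\le1/(2n)+O(1/w)$ for every $j$. The lemma follows because $\sum_j\|W_j\|=\|\Gamma_p\|\ge1/2-4\delta$.
\end{proof}

\subsubsection{Extracting a code for $G_0$}
At a fixed position, take
\[
S_j=(\cb_{W_j},\cb_{\Pi_{b_j}}),\qquad Y=(\cb_{Z\setminus\Pi_v},\xb_a,\xb_p,\xb_v),
\]
and define $\kappa,\rho_j$ as in Lemma~\ref{lem:extract}. The pair $(S,Y)$ is $\Tc_b$ with $\cb_{\Pi_v}$ replaced by $\xb_v$. It determines $\xb$ and has size at most $N+d_v+4\delta$. Since $H(S|Y)\ge N-\mathrm{size}(Y)$,
\begin{equation}\label{eq:kappa}
\kappa\le d_v+4\delta .
\end{equation}

To bound $\rho_j$, put $O_j=(\cb_{Z\setminus\Pi_v},\xb_v,(\xb_{b_i})_{i\in K_j^0})$. This is a function of $O'_j$. It determines the head of $E$ and the heads of $B_i$, $i\in K_j^0$, and hence $\xb_{D_j}$. So $\xb_{a_j}$ is a function of $(O_j,S'_j)$. By \eqref{eq:key} and \eqref{eq:uniform},
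\begin{align*}
H(S'_j|O_j,\xb_{a_j})&=H(S'_j|O'_j,\xb_{a_j})+I(S'_j;O'_j|O_j,\xb_{a_j})\\
&\le\eta+I(S'_j;O'_j|O_j)\le\eta+I(S'_j;O'_j)\le6\delta .
\end{align*}
The tuple $Y$ contains $\xb_{a_j}$ and determines $\xb_s$. Together with $S_i$ it determines $\xb_{T_i}$, and then $\xb_{b_i}$. Hence $(Y,S_{K_j^0})$ determines $(O_j,\xb_{a_j})$. It follows that $H(\cb_{W_j}|Y,S_{K_j^0})\le6\delta$, and so
\begin{equation}\label{eq:rho}
\rho_j\ge\|W_j\|-6\delta .
\end{equation}

Finally, form these tuples at every position, using an independent copy of $\xb$ for each, and concatenate them. Both $\kappa$ and $\rho_j$ add under this operation, and the tuples are linear if the code is. Lemmas~\ref{lem:extract} and~\ref{lem:balance}, with \eqref{eq:v}, \eqref{eq:kappa} and \eqref{eq:rho}, give
\[
\bo(G_0)\Big(\frac1{2n}-O(n/w)\Big)\le\frac k{2n}+O(n/w),
\]
and the same for $\boq(G_0)$ in the linear case. Both rates are at most $n$, so \eqref{eq:goal} follows. This completes the proof of Theorem~\ref{thm:universal}.

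\section{Scalar Linear Codes when Minrank is $N-2$}\label{sec:scalar}

We now extend the null space method of~\cite[Section~VI]{NKLD} to two dimensions. Let $N_1$ be the least total length of two vertex-disjoint cycles of $G$, or $\infty$ if there are no such cycles. Let $N_2$ be the least size of a set $S$ with $\tau(G_S)\ge2$.

\begin{tcolorbox}[colback=white]
\begin{theorem}\label{thm:N2}
Let $\mrk(G)=N-2$ and $\Delta=\min\{N_1-4,\,N_2-3\}$. Among scalar linear codes of rate $N-2$ over $\F_q$, the least average locality is $1+\Delta/N$. The least overall locality is $1$ if $\Delta=0$, and $2$ otherwise. A single code attains both.
\end{theorem}
\end{tcolorbox}

\begin{proof}
A matrix $\p A$ \emph{fits} $G$ if it has unit diagonal and $\p A_{j,i}=0$ for $j\notin K_i\cup\{i\}$. By~\cite[Theorem~2]{NKLD}, an encoder matrix $\p L$ is valid for the queries $R_1,\dots,R_N$ if and only if $\p A=\p L\p D$ fits $G$ for some $\p D$ whose $i$th column is supported in $R_i$ for each $i$.

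\emph{Converse:} Here $\p D$ has $N-2$ rows, so $\p A$ and $\p D$ both have rank $N-2$ and have the same null space. Let $\p z_1,\dots,\p z_N\in\F_q^2$ be the rows of a matrix whose two columns span this null space. The rows of $\p D$ form a basis of the linear relations among the $\p z_i$. Row $j$ of $\p A$ shows that
\begin{equation}\label{eq:span}
\p z_j\in\mathrm{span}(\p z_i: j\in K_i)\quad\text{for every }j .
\end{equation}
Let $S=\{i:\p z_i\ne\p0\}$. Partition $S$ into $m\ge2$ classes according to the line spanned by $\p z_i$. The relations of Hamming weight $1$ span a space of dimension $N-|S|$. Those of weight at most $2$ span a space of dimension $N-m$. Hence at least $|S|-2$ rows of $\p D$ have weight at least $2$, and at least $m-2$ have weight at least $3$. Counting the non-zero entries of $\p D$ gives
\begin{equation}\label{eq:weight}
\sum_ir_i\ge N+|S|+m-6 .
\end{equation}
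If one vertex $v$ met all cycles of $G_S$, then \eqref{eq:span}, applied in topological order, would put every $\p z_i$ in the span of $\p z_v$. This is impossible, so $|S|\ge N_2$. If $m=2$, then \eqref{eq:span} shows that each class is closed and so contains a cycle, whence $|S|\ge N_1$. For every $m$, then, \eqref{eq:weight} gives $\sum_ir_i\ge N+\Delta$. The $r_i$ are integers, so $r\ge2$ when $\Delta>0$.

\emph{Achievability:} Suppose that vectors $\p z_i\in\{0,1\}^2$ span $\F_q^2$ and satisfy \eqref{eq:span}, so that $m\in\{2,3\}$. Order each class. Let $\p D$ have a unit row for each $i\notin S$, and a row with entries $1,-1$ for each consecutive pair in a class. If $m=3$, add the relation $(1,0)+(0,1)-(1,1)=\p0$ on the first vertices of the three classes. These $N-2$ rows form a basis of the relations. The matrix $\p D$ has $N+|S|+m-6$ non-zero entries, at most two in each column. The relations in \eqref{eq:span} are the rows of a matrix $\p A$ that fits $G$, and so $\p A=\p L\p D$ for some $\p L$.

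Two disjoint cycles of total length $N_1$, labeled $(1,0)$ and $(0,1)$, give such vectors with $m=2$ and $|S|=N_1$. Next, a smallest induced subgraph with $\tau\ge2$ has $\tau=2$. By \eqref{eq:ong} and the converse argument over $\F_2$, it carries vectors that span $\F_2^2$ and satisfy \eqref{eq:span}. Any two distinct non-zero vectors in $\{0,1\}^2$ are independent over every field, so both properties persist over $\F_q$. Labeling the other vertices $\p0$, we get $m\le3$ and $|S|\le N_2$. The better of the two codes has $\sum_ir_i\le N+\Delta$ and $r\le2$. If $\Delta=0$, all its localities equal $1$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For minrank $N-1$, linear codes are optimal at $r=1$, in the absence of a locality constraint, and under any constraint on the average locality. Corollary~\ref{cor:nonlinear} shows that they can fail under a constraint on the overall locality. The advantage of non-linear codes in our construction is small, and Theorem~\ref{thm:N1} shows that they can never reduce $r-1$ by more than a factor of three on this class. We do not know the best constant in Theorem~\ref{thm:N1}(ii).

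The reduction in Theorem~\ref{thm:universal} has an additive error $\epsilon$, and we do not know whether it can be made exact. For minrank $N-2$, Theorem~\ref{thm:N2} concerns scalar linear codes only. Theorem~\ref{thm:converse} gives a bound for all codes, but the general trade-off for this class remains open, even for average locality.

\appendix[Proof of Lemma~\ref{lem:extract}]

The proof is a covering argument of the kind used in~\cite{AHLSW,Maz}. The claim is unaffected by rescaling, so here we count sizes in symbols and take logarithms to the base $|\Ac|$. Let $S_j\in\Ac^{m_j}$ and $\rho=\min_j\rho_j$. Since $\kappa\ge0$, we may assume $\rho>0$.

\emph{Linear case:} Given $Y$, the tuple $S$ is uniform on a coset of a fixed subspace $\Kc$ of codimension $\kappa$. The subspace $\{\p s_j:\p s\in\Kc,\ \p s_{K_j^0}=\p0\}$ of $\F_q^{m_j}$ has dimension $H(S_j|Y,S_{K_j^0})=m_j-\rho_j$. Let message $j$ range over a $\rho$-dimensional subspace that meets it only in $\p0$. Broadcast the coset of the message tuple modulo $\Kc$, using $\kappa$ symbols. Two message tuples in the same coset that agree on $K_j^0$ also agree at $j$. So the code is valid, and its rate is $\kappa/\rho$.

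\emph{General case:} Fix $0<\gamma<\rho/2$ and take $\nu$ independent copies of $(S,Y)$. By the law of large numbers, for large $\nu$ the outcome $(\p s,\p y)$ satisfies
\[
\Pr(\p s|\p y)\le|\Ac|^{-\nu(H(S|Y)-\gamma)},\qquad
\Pr(\p s_j|\p y,\p s_{K_j^0})\ge|\Ac|^{-\nu(m_j-\rho_j+\gamma)}\quad\text{for all }j
\]
with probability at least $1/2$. Fix a $\p y$ for which the conditional probability of this event is at least $1/2$, and let $\Kc$ be the set of the corresponding $\p s$. Then $\Kc$ has density $\theta\ge\frac12|\Ac|^{-\nu(\kappa+\gamma)}$ in $\prod_j\Ac^{\nu m_j}$. For each value of $\p s_{K_j^0}$, let $\mathcal L_j(\p s_{K_j^0})$ be the list of values $\p s_j$ that occur with it in $\Kc$. Each list has density at most $|\Ac|^{-\nu(\rho-\gamma)}$ in $\Ac^{\nu m_j}$.

Let the message length be $m=\lfloor\nu(\rho-2\gamma)\rfloor$. Choose independent, uniformly random functions $f_j:\Ac^m\to\Ac^{\nu m_j}$. Say that $f=(f_1,\dots,f_n)$ \emph{serves} a message tuple $\p u$ if $\p s=(f_j(\p u_j))_{j\in[n]}$ lies in $\Kc$ and, for each $j$, the only message that $f_j$ maps into $\mathcal L_j(\p s_{K_j^0})$ is $\p u_j$. For fixed $\p u$ and large $\nu$, this has probability at least $\theta(1-n|\Ac|^{-\nu\gamma})\ge\theta/2$.

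By the union bound, there is a family of $\lceil2(nm\ln|\Ac|+1)/\theta\rceil$ choices of $f$ such that every $\p u$ is served by one of them. The transmitter sends the index of such an $f$, using $\nu(\kappa+\gamma)+O(\log\nu)$ symbols. Receiver $j$ computes $\p s_{K_j^0}$ from its side information, and outputs the unique message that $f_j$ maps into the list. Letting $\nu\to\infty$ and then $\gamma\to0$ gives $\bo(G_0)\le\kappa/\rho$. \hfill$\square$

\end{document}
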